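\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calA}{\mathcal A}
\newcommand{\calL}{\mathcal L}
\newcommand{\bfk}{\mathbf k}
\newcommand{\vep}{\varepsilon}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\GRT}{\mathrm{GRT}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title[Multiple $T$-Values with One Parameter]
{On the Linear Relations among Multiple $T$-Values with One Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
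Multiple zeta values and multiple $T$-values are the values at $c=0$ and $c=-1$ of a family of functions introduced by Chapoton. He left open whether the algebra spanned by these functions is graded by the weight, and asked for its dimensions. We prove that their linear relations are exactly those satisfied by certain finite sums, the Magnus coefficients of the words defining the two-bridge knot groups. It follows that the algebra is graded and that its dimension in weight $n$ is the rank of an explicit rational matrix. We show that this dimension lies between constant multiples of $1.32^n$ and $1.83^n$, and we prove the upper bounds $13$ and $40$ observed numerically in weights $7$ and $9$.
\end{abstract}

\maketitle

\section{Introduction}

Multiple zeta values (MZV) are the iterated integrals over $[0,1]$ of the forms $dt/t$ and $dt/(1-t)$. Replacing the second form by $2dt/(1-t^2)$ gives the multiple $T$-values (MTV) of Kaneko and Tsumura \cite{KT}, see also \cite{XZ}. Both families are expected to span algebras graded by the weight. For MZV the grading and the dimensions are known in the motivic setting \cite{Brown}, but for the real numbers themselves both are open.

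Chapoton \cite{Chapoton} joined the two families by a parameter. We recall his definition. An index $\bfk=(k_1,\dots,k_r)$ of positive integers is \emph{admissible} if $r=0$ or $k_r\ge2$. Its \emph{weight} is $|\bfk|=k_1+\dots+k_r$, and we attach to it the word
\[
w_\bfk=BA^{k_1-1}BA^{k_2-1}\cdots BA^{k_r-1}
\]
in two noncommuting letters.

\begin{defn}
For real $c<1$ put
\[
\omega_A=\frac{dt}{t},\qquad \omega_B=\frac{dt}{1-t}-\frac{c\,dt}{1-ct}.
\]
If $\bfk$ is admissible and $w_\bfk=X_1\cdots X_n$ with $X_j\in\{A,B\}$, the \emph{multiple $T$-value with one parameter} is
\[
Z_c(\bfk)=\int_{0<t_1<\dots<t_n<1}\omega_{X_1}(t_1)\cdots\omega_{X_n}(t_n).
\]
Let $\calA_n$ be the $\Q$-span of the functions $c\mapsto Z_c(\bfk)$ with $|\bfk|=n$, and let $\calA=\sum_{n\ge0}\calA_n$.
\end{defn}

Thus $Z_0(\bfk)=\zeta(\bfk)$ and $Z_{-1}(\bfk)=T(\bfk)$. The space $\calA$ is an algebra by the shuffle product, and the algebras of MZV and MTV are quotients of it. Chapoton proved that the $Z_c(\bfk)$ satisfy the duality relations. In \cite[\S2]{Chapoton} he raised the problem of whether all their linear relations are homogeneous in the weight and, assuming this, asked for the dimensions. His numerical experiments gave
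\begin{equation}\label{equ:table}
\begin{array}{c|cccccccccc}
n&0&1&2&3&4&5&6&7&8&9\\ \hline
\text{expected }\dim\calA_n&1&0&1&1&3&4&9&13&28&40
\end{array}
\end{equation}
and revealed relations not explained by duality from weight $7$ on.

The functions $Z_c(\bfk)$ are combinations of multiple polylogarithms in $c$, but the coefficients are MZV; for example $Z_c(n)=\zeta(n)-\mathrm{Li}_n(c)$. So the linear independence of polylogarithms only reduces the grading of $\calA$ to the open problem for MZV. We avoid MZV altogether by comparing $Z_c(\bfk)$ with the following finite sums.

\begin{defn}
Let $\mathcal P$ be the set of pairs $(p,q)$ of coprime odd integers with $p\ge1$. For $(p,q)\in\mathcal P$ put $\vep_j=(-1)^{\lfloor jq/p\rfloor}$ and
\[
W_{p,q}=b^{\vep_1}a^{\vep_2}b^{\vep_3}\cdots a^{\vep_{p-1}}\in\Q\langle\!\langle A,B\rangle\!\rangle,
\qquad a=e^A,\quad b=e^B .
\]
We denote by $S_{p,q}(\bfk)\in\Q$ the coefficient of $w_\bfk$ in $W_{p,q}$.
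\end{defn}

These are the words $W$ in the classical presentations $\langle a,b\mid aW=Wb\rangle$ of the two-bridge knot groups, see Schubert \cite{Schubert} and Riley \cite{Riley}. Our main result describes all linear relations among the $Z_c(\bfk)$.

\begin{thm}\label{thm:main}
Let $\lambda_\bfk$ be complex numbers indexed by the admissible $\bfk$ with $|\bfk|\le n$. The following are equivalent.
\begin{enumerate}
\item[\upshape (i)] $\sum_\bfk\lambda_\bfk Z_c(\bfk)=0$ for all $c<1$.
\item[\upshape (ii)] $\sum_\bfk\lambda_\bfk(2\pi i)^{|\bfk|}S_{p,q}(\bfk)=0$ for all $(p,q)\in\mathcal P$.
\item[\upshape (iii)] The equation in {\upshape (ii)} holds for all $(p,q)\in\mathcal P$ with $|q|\le p\le3^n$.
\end{enumerate}
\end{thm}

This solves the grading problem and makes the dimensions computable by exact arithmetic.

\begin{thm}\label{thm:graded}
We have $\calA=\bigoplus_{n\ge0}\calA_n$. Moreover, $\dim\calA_n$ is the rank of the rational matrix $\big(S_{p,q}(\bfk)\big)$, where $|q|\le p\le 3^n$ and $|\bfk|=n$.
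\end{thm}

For example, the words $W_{3,1}=ba$, $W_{5,1}=baba$ and $W_{5,3}=ba^{-1}b^{-1}a$ give
\[
\begin{array}{c|ccc}
(p,q)&S_{p,q}(4)&S_{p,q}(1,3)&S_{p,q}(2,2)\\ \hline
(3,1)&1/6&1/4&0\\
(5,1)&3/2&7/4&1\\
(5,3)&-1/6&-1/4&1
\end{array}
\]
The determinant is $-1/12$. Since $Z_c(1,1,2)=Z_c(4)$ by duality, we get $\dim\calA_4=3$.

Next we bound the dimensions in all weights. Define $d_n$ by $\sum d_nt^n=1/(1-t^2-t^3)$, so that $d_n$ grows like $(1.3247\ldots)^n$.

\begin{thm}\label{thm:growth}
There is a constant $C$ such that for all $n\ge3$
\[
d_{n-3}\le\dim\calA_n\le C\,(10/3)^{n/2}.
\]
\end{thm}

As $\sqrt{10/3}<1.83$, the $2^{n-2}$ functions of weight $n$ span a space whose dimension is an exponentially small fraction of their number. In low odd weights we obtain the numbers in \eqref{equ:table} as upper bounds.

\begin{thm}\label{thm:low}
We have $\dim\calA_5\le4$, $\dim\calA_7\le13$ and $\dim\calA_9\le40$.
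\end{thm}

Chapoton noted that the analogy with MTV would predict $41$ in weight $9$, and left open whether his experiment or the analogy was at fault. Theorem~\ref{thm:low} rules out $41$.

We do not obtain a closed formula for $\dim\calA_n$, and we have not computed the ranks needed to confirm all of \eqref{equ:table}. Our results concern functions of $c$, and do not prove the grading at $c=0$ or $c=-1$.

\section{Preliminaries and notations}

A word in $A,B$ is \emph{admissible} if it is empty, or begins with $B$ and ends with $A$. We write $Z_c(w_\bfk)=Z_c(\bfk)$ and extend this by linearity. The coefficient of a word $w$ in a series $\Phi$ is denoted by $\langle\Phi,w\rangle$. For admissible $w$ and any scalars $\lambda,\lambda'$ we have
\begin{equation}\label{equ:ends}
\langle e^{\lambda A}\Phi e^{\lambda' B},w\rangle=\langle\Phi,w\rangle .
\end{equation}

The functions $Z_c(w)$ are analytic for $c<1$, so their relations can be tested on any interval. Unless stated otherwise $c$ is real and slightly smaller than $1$. Put
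\[
X_c=\mathbb P^1(\C)\setminus\{0,1,1/c,\infty\},\qquad \eta=\sqrt{1-c},\qquad t_0=\frac1{1+\eta}.
\]
We identify these pointed surfaces for different $c$ by moving $t_0$ and $1/c$ along the real axis. The involution $s(t)=(1-t)/(1-ct)$ of \cite{Chapoton} fixes $t_0$, exchanges $0$ and $1$, and satisfies $s^*\omega_A=-\omega_B$ and $s^*\omega_B=-\omega_A$.

The group $\Pi=\pi_1(X_c,t_0)$ is generated by three loops. The loop $g_0$ goes from $t_0$ to $1/2$ along the real axis, once counterclockwise around $|t|=1/2$, and back. The loop $g_1=s(g_0)$ surrounds $1$. The loop $h$ is the circle $|1-t|=1-t_0$, which surrounds $1$ and $1/c$.

Cut $X_c$ along $(-\infty,0)$ and $(1,1/c)$. Along a path, record $a$ for each downward crossing of the first cut, $b$ for each downward crossing of the second, and the inverse letters for upward crossings. This defines a homomorphism $\rho$ from $\Pi$ onto the free group $\langle a,b\rangle$, with
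\begin{equation}\label{equ:rho}
\rho(g_0)=a,\qquad\rho(g_1)=b^{-1},\qquad\rho(h)=1 .
\end{equation}

Let $F$ be the pure mapping class group of $X_c$. We use the following standard facts, see \cite[Chapters 2--4]{FM}. The group $F$ is free on the Dehn twists $y$ and $z$ about the curves surrounding $[1,1/c]$ and $[1/c,\infty]$. Letting $c$ run through loops identifies it with the fundamental group of $\C\setminus\{0,1\}$. For $\phi\in F$ and a function $G$ of $c$, let $G^\phi$ be the analytic continuation of $G$ along the corresponding loop. As the point $1/c$ moves it pushes the path of integration along, so
\begin{equation}\label{equ:branch}
Z_c(w)^\phi=\int_{\phi([0,1])}w .
\end{equation}
Here $\int_\gamma w$ is the iterated integral along $\gamma$ of the forms attached to the letters of $w$, and $\phi$ is represented by a diffeomorphism which is the identity near $0$ and $1$.

Let $\calL_n$ be the $\C$-span of the iterated integrals of $dc/c$ and $dc/(1-c)$ of length at most $n$, taken from a fixed base point to $c$.

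\begin{lem}\label{lem:Ln}
If $w$ is admissible of length $n$, then $Z_c(w)\in\calL_n$.
\end{lem}

\begin{proof}
The function $Z_c(w)$ is an integer combination of iterated integrals $I(a_1,\dots,a_n)$ of the forms $dt/(t-a_j)$ over $[0,1]$, where $a_j\in\{0,1,1/c\}$, $a_1\ne0$ and $a_n\ne1$. With $a_0=0$, $a_{n+1}=1$ and $d\log0=0$, Goncharov's formula \cite[\S2]{Goncharov} reads
\[
dI(a_1,\dots,a_n)=\sum_{j=1}^nI(a_1,\dots,\widehat{a_j},\dots,a_n)\big(d\log(a_{j+1}-a_j)-d\log(a_{j-1}-a_j)\big).
\]
If omitting $a_j$ gives a divergent integral, then $a_{j-1}=a_{j+1}$ and the term is absent. The lemma follows by induction on $n$.
\end{proof}

By the formula for composition of paths \cite{Chen}, an operator $(\phi_1-1)\cdots(\phi_m-1)$ with $\phi_j\in F$ kills $\calL_{m-1}$. It sends an iterated integral of length $m$ to a constant, namely the product of the periods of its $m$ forms along the $m$ loops.

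\begin{lem}\label{lem:separate}
Let $G\in\calL_n$. Suppose that $G^\phi(c)\to0$ as $c\to1^-$ whenever $\phi$ is a product of at most $n$ factors from $\{y,z\}$, the empty product included. Then $G=0$.
\end{lem}

\begin{proof}
Suppose $G\in\calL_m$ with $0\le m\le n$. For $\phi_j\in\{y,z\}$ the function $(\phi_1-1)\cdots(\phi_m-1)G$ is constant and tends to $0$, so it vanishes. The period matrix of $dc/c$ and $dc/(1-c)$ along $y$ and $z$ is invertible, and so is its $m$-th tensor power. Hence the iterated integrals of length $m$ have coefficient zero in $G$. Thus $G\in\calL_{m-1}$, where $\calL_{-1}=0$, and we conclude by descending induction.
\end{proof}

\section{Limits of the branches at $c=1$}

As $c\to1$ the surface $X_c$ degenerates into two copies of $\C^*$ meeting at a point, and each of our two forms survives on only one copy. The next lemma expresses this by elementary estimates.

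\begin{lem}\label{lem:limit}
Let $\ell\in\Pi$ and let $\gamma$ be the path $[0,t_0]\cdot\ell\cdot[t_0,1]$. For every admissible word $w$ of length $n$,
\[
\lim_{c\to1^-}\int_\gamma w=(2\pi i)^n\langle\rho(\ell),w\rangle .
\]
\end{lem}

\begin{proof}
If $\eta$ is small and $|1-t|\ge\eta/2$, then $|1-ct|\ge c|1-t|-\eta^2\ge|1-t|/2$. Therefore
\begin{equation}\label{equ:small}
|\omega_B|=\frac{\eta^2|dt|}{|1-t|\,|1-ct|}\le\frac{2\eta^2|dt|}{|1-t|^2}.
\end{equation}
Since $1-t_0\ge\eta/2$, this holds along $g_0$, along $h$ and on $[0,t_0]$.

For a loop $\ell$ put $E(\ell)=\sum_v\big(\int_\ell v\big)v$, summed over all words $v$. This is a homomorphism on $\Pi$ by \cite{Chen}. Along $g_0$ we have $\int|\omega_A|=O(1)$ and $\int|\omega_B|=O(\eta)$. So the integral of any word containing $B$ tends to $0$, and $E(g_0)\to e^{2\pi iA}$. Applying $s$ gives $E(g_1)\to e^{-2\pi iB}$. Along $h$ both $\int|\omega_A|$ and $\int|\omega_B|$ are $O(\eta)$, so $E(h)\to1$. Comparing with \eqref{equ:rho}, we find
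\begin{equation}\label{equ:loop}
\lim_{c\to1^-}\int_\ell v=(2\pi i)^m\langle\rho(\ell),v\rangle
\end{equation}
for every $\ell\in\Pi$ and every word $v$ of length $m$.

For $0<t\le t_0$, inequality \eqref{equ:small} gives $\int_0^t\omega_B\le2\eta^2t/(1-t)\le4\eta t$. By induction on the length, if $4\eta\le 1$ then
\[
0\le\int_{[0,t]}v\le4\eta t\qquad\text{for every word $v$ beginning with $B$.}
\]
Applying $s$, we also get $\int_{[t_0,1]}v=O(\eta)$ for every word $v$ ending with $A$. Now
\[
\int_\gamma w=\sum_{w=v_1v_2v_3}\int_{[0,t_0]}v_1\int_\ell v_2\int_{[t_0,1]}v_3 .
\]
As $w$ is admissible, every term in which $v_1$ or $v_3$ is nonempty tends to $0$. The limit of the remaining term is given by \eqref{equ:loop}.
\end{proof}

We now identify the words $\rho(\ell)$ that come from the arcs in \eqref{equ:branch}.

\begin{lem}\label{lem:words}
There is a surjection $F\to\mathcal P$, $\phi\mapsto(p,q)$, such that for all admissible $\bfk$
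\[
\lim_{c\to1^-}Z_c(\bfk)^\phi=(2\pi i)^{|\bfk|}S_{p,q}(\bfk).
\]
If $\phi$ is a product of at most $n$ factors from $\{y,z\}$, then $p\le3^n$.
\end{lem}

\begin{proof}
Identify the sphere with the quotient of $\R^2$ by the maps $v\mapsto\pm v+u$ with $u\in2\Z^2$. We do this so that the unit square maps onto the closed upper half plane, and its corners $(0,0)$, $(1,0)$, $(1,1)$, $(0,1)$ map to $0$, $1$, $1/c$, $\infty$. The vertical lines with even abscissa then cover the cut $(-\infty,0)$, and those with odd abscissa cover $(1,1/c)$.

The twists $y$ and $z$ are induced by the matrices
$\left(\begin{smallmatrix}1&0\\ \pm2&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&\mp2\\0&1\end{smallmatrix}\right)$,
which generate the principal congruence subgroup of level $2$ modulo $\pm1$. So $\phi([0,1])$ is isotopic to the image of the segment from $(0,0)$ to $(p,q')$, where $p\ge1$ is odd, $q'$ is even and $\gcd(p,q')=1$. Every such pair occurs. Each of the two matrices multiplies the maximum norm by at most $3$, which gives the bound on $p$.

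For $1\le j<p$ the segment crosses the vertical line with abscissa $j$, leaving the square $(j-1,j)\times(m,m+1)$, where $m=\lfloor jq'/p\rfloor$. This square maps to the upper half plane if and only if $j-1+m$ is even. Hence the crossing records $b$ for odd $j$ and $a$ for even $j$, with exponent $(-1)^{j+m+1}$. Put $q=-q'-p$. Then $\lfloor jq/p\rfloor=-j-m-1$, so the exponent is $\vep_j$ and the recorded word is $W_{p,q}$. The pair $(p,q)$ runs through all of $\mathcal P$.

The isotopy may turn the arc around its two ends. This only multiplies the word by a power of $a$ on the left and a power of $b$ on the right. The lemma now follows from \eqref{equ:ends}, \eqref{equ:branch} and Lemma~\ref{lem:limit}.
\end{proof}

\section{Linear relations and the weight grading}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $G(c)=\sum_\bfk\lambda_\bfk Z_c(\bfk)$. If (i) holds, then every branch $G^\phi$ vanishes, and Lemma~\ref{lem:words} gives (ii). Clearly (ii) implies (iii). If (iii) holds, then Lemmas~\ref{lem:Ln} and~\ref{lem:words} show that $G$ satisfies the hypotheses of Lemma~\ref{lem:separate}. Hence $G=0$.
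\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Suppose $\sum_\bfk\lambda_\bfk Z_c(\bfk)=0$ with finitely many nonzero $\lambda_\bfk\in\Q$. By Theorem~\ref{thm:main}, for each $(p,q)\in\mathcal P$,
\[
\sum_{n\ge 0}(2\pi i)^n\sum_{|\bfk|=n}\lambda_\bfk S_{p,q}(\bfk)=0 .
\]
The inner sums are rational and $\pi$ is transcendental, so each inner sum vanishes. Applying Theorem~\ref{thm:main} in the other direction gives $\sum_{|\bfk|=n}\lambda_\bfk Z_c(\bfk)=0$ for every $n$. The statement about the rank is the equivalence of (i) and (iii) in a single weight.
\end{proof}

\section{Dimensions: general bounds}

To prove Theorem~\ref{thm:growth} we extend the finite sums from $F$ to its prounipotent completion. A hat denotes the rational points of the prounipotent completion over $\Q$.

Number the points $0,t_0,1,1/c,\infty$ by $1,\dots,5$. Let $\Gamma$ be the pure mapping class group of the sphere with these five marked points. We regard it as a group of automorphisms of $\Pi$, containing $\Pi$ as the inner automorphisms, with quotient $F$ (the Birman sequence \cite[Chapter 4]{FM}). Let $x_{12},x_{23},x_{34},x_{45},x_{51}$ be the twists about the curves surrounding the five arcs of the real circle between consecutive points. Then $x_{12}=g_0^{\delta}$ and $x_{23}=g_1^{\delta}$ for one sign $\delta=\pm1$.

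Define two sections $s_0,s_1\colon F\to\Gamma$ by
\[
s_0(y)=x_{34},\qquad s_1(y)=x_{51},\qquad s_0(z)=s_1(z)=x_{45}.
\]
Twists about disjoint curves commute, so $s_0(F)$ centralizes $g_0$ and $s_1(F)$ centralizes $g_1$. The extension is split and $F$ acts trivially on $H_1(\Pi)$. Hence $1\to\widehat\Pi\to\widehat\Gamma\to\widehat F\to1$ is exact \cite{FR}.

The curves of $x_{34}$ and $x_{51}$ are freely homotopic to $h^{\pm1}$ in $X_c$, and a twist changes a loop by inserting conjugates of its curve. So for every homomorphism $\rho'$ from $\widehat\Pi$ to a prounipotent group,
\begin{equation}\label{equ:twist}
\rho'(h)=1\quad\Longrightarrow\quad\rho'\circ x_{34}=\rho'\circ x_{51}=\rho' .
\end{equation}

For $\phi\in\widehat F$ and a rational combination $u$ of admissible words of length $n$, put
\[
\ell(\phi)=s_0(\phi)s_1(\phi)^{-1}\in\widehat\Pi,\qquad
W(\phi)=\rho(\ell(\phi)),\qquad S_u(\phi)=\langle W(\phi),u\rangle .
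\]

\begin{lem}\label{lem:extend}
The function $S_u$ has the following properties.
\begin{enumerate}
\item[\upshape (i)] $Z_c(u)=0$ for all $c$ if and only if $S_u=0$ on $\widehat F$.
\item[\upshape (ii)] $S_u$ is the restriction of a linear form on $\Q\langle\!\langle\log y,\log z\rangle\!\rangle$ which vanishes in degrees greater than $n$.
\item[\upshape (iii)] If $\widetilde\phi\in\widehat\Gamma$ is any lift of $\phi$, then $S_u(\phi)$ depends only on $\rho\circ\widetilde\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
The automorphism $s_0(\phi)$ sends $(g_0,g_1)$ to $(g_0,\ell(\phi)g_1\ell(\phi)^{-1})$. For $\phi\in F$ this means that $\phi([0,1])$ is the path $[0,t_0]\cdot\ell(\phi)\cdot[t_0,1]$, up to turning around its ends. By Lemma~\ref{lem:limit},
\[
(2\pi i)^nS_u(\phi)=\lim_{c\to1^-}Z_c(u)^\phi\qquad(\phi\in F).
\]
The function $S_u$ is regular on $\widehat F$, and $F$ is Zariski dense. So (i) follows from Lemma~\ref{lem:separate}. Property (ii) holds because the $(n+1)$-st power of the augmentation ideal of $F$ kills $\calL_n$.

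Finally, the images of $g_0$ and $g_1$ under $\rho\circ\widetilde\phi$ are simultaneously conjugate to $a$ and $W(\phi)b^{-1}W(\phi)^{-1}$. The centralizers of $a$ and $b$ among group-like series are $e^{\Q A}$ and $e^{\Q B}$. Thus $\rho\circ\widetilde\phi$ determines the double coset $e^{\Q A}W(\phi)e^{\Q B}$, and (iii) follows from \eqref{equ:ends}.
\end{proof}

Let $\ff$ be the free Lie algebra on $Y=\log y$ and $\log z$, both of degree $1$, and let $\fk$ be its even part. Let $\fq$ be the subalgebra generated by $\fk$ and $Y$, and let $\fm$ be the ideal of $\fq$ generated by $Y$.

\begin{lem}\label{lem:invariance}
The linear form $S_u$ vanishes on $\fm\,U(\ff)$.
\end{lem}

\begin{proof}
Consider the reflection $t\mapsto1/(c\bar t)$ of $X_c$. It preserves the upper half plane and each of the two cuts. Joining $t_0$ to its image through the upper half plane, we get an automorphism $\tau$ of $\Pi$ with $\rho\circ\tau=\rho$. The reflection reverses orientation and preserves the pairs $\{0,\infty\}$ and $\{1,1/c\}$, so $\tau(h)$ is conjugate to $h^{-1}$. It also preserves the curves of $y$ and $z$ up to isotopy. Hence $\tau$ normalizes $\Gamma$ and induces $y\mapsto y^{-1}$, $z\mapsto z^{-1}$ on $F$. In particular it fixes every $k\in\exp\fk$.

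Let $\widetilde k\in\widehat\Gamma$ be a lift of such a $k$ and put $\rho'=\rho\circ\widetilde k$. The automorphisms $\widetilde k\tau$ and $\tau\widetilde k$ of $\widehat\Pi$ differ by an inner one, so $\rho'\circ\tau$ is conjugate to $\rho'$. Evaluating at $h$ shows that $\rho'(h)$ is conjugate to its inverse. Conjugation preserves the lowest term of the logarithm, while inversion changes its sign. Hence $\rho'(h)=1$.

By \eqref{equ:twist} we get $\rho\circ(\widetilde k\,x_{34}\,\widetilde k^{-1})=\rho$. Lemma~\ref{lem:extend}(iii) then gives
\[
S_u(kyk^{-1}\phi)=S_u(\phi)\qquad(\phi\in\widehat F).
\]
The left translations fixing $S_u$ form a closed subgroup. Its Lie algebra contains $\mathrm{Ad}(k)Y$ for all $k\in\exp\fk$, hence all brackets $[k_1,[k_2,\dots,[k_j,Y]\dots]]$ with $j\ge0$ and $k_i\in\fk$. These generate $\fm$ as a Lie algebra.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:growth}]
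Let $H(t)=\sum H_jt^j$ be the Hilbert series of $U(\ff)/\fm U(\ff)$. By Lemmas~\ref{lem:extend} and~\ref{lem:invariance},
\[
\dim\calA_n\le H_0+H_1+\dots+H_n .
\]
So it suffices to show that $H(t)$ converges at $t_1=\sqrt{0.3}$. We use elimination in free Lie algebras \cite{Reutenauer}; a related count appears in the work of McLachlan and Murua \cite{MM}.

By the Shirshov--Witt theorem, $\fq$ is free on a minimal homogeneous generating set. We may take this set to consist of $Y$ and elements of even degree. Let $1-\alpha(t)$ be the generating series of the latter, so that $\alpha$ is even. Then $U(\fq)$ and $U(\fq/\fm)$ have Hilbert series $1/(\alpha-t)$ and $1/\alpha$. By the Poincar\'e--Birkhoff--Witt theorem,
\begin{equation}\label{equ:P}
H(t)=\frac{P(t)}{\alpha(t)},\qquad
P(t):=\frac{\alpha(t)-t}{1-2t}=\prod_{j\text{ odd}}(1-t^j)^{-\dim(\ff_j/\fq_j)} .
\end{equation}
Only odd $j$ occur because $\fq\supset\fk$. The product shows that $P(t)P(-t)=P(t^2)$, that is,
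\begin{equation}\label{equ:alpha}
\alpha(t)^2=t^2+(1-4t^2)P(t^2).
\end{equation}

The coefficients of $P$ are nonnegative and bounded by those of $1/(1-2t)$. So $P$ and $\alpha$ converge for $|t|<1/2$, and $0<\alpha(t)\le1$ on $[0,1/2)$. From \eqref{equ:P} and \eqref{equ:alpha} we get successively
\[
P(0.09)\le\frac{0.91}{0.82}<1.11,\qquad
\alpha(0.3)^2<0.09+0.64\cdot1.11<0.81,\qquad P(0.3)<1.5 .
\]
It follows that the right side of \eqref{equ:alpha} is analytic and positive on $[0,t_1]$. Indeed this is clear for $t^2\le1/4$, and for $1/4<t^2\le0.3$ it exceeds $1.5-5t^2\ge0$.

Thus $\alpha$ continues analytically along $[0,t_1]$ and stays positive. Since $\alpha(1/2)=1/2$, the function $P$ continues analytically as well. The series $1-\alpha$ and $P$ have nonnegative coefficients, so by Pringsheim's theorem they converge at $t_1$. As $1-\alpha(t_1)<1$, the series $1/\alpha$ converges at $t_1$, and so does $H$.
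\end{proof}

For the lower bound we need three known results.

First, the elements of Drinfeld's group $\GT_1(\Q)$ \cite[\S4]{Drinfeld} are certain elements $f$ of the commutator subgroup of the completed free group on $\xi_0,\xi_1$. The group law is composition of the automorphisms $\xi_0\mapsto\xi_0$, $\xi_1\mapsto f^{-1}\xi_1f$. They satisfy $f(\xi_0,\xi_1)f(\xi_1,\xi_0)=1$ and the pentagon relation, which in Ihara's form \cite{Ihara} is
\begin{equation}\label{equ:pentagon}
f(x_{12},x_{23})f(x_{34},x_{45})f(x_{51},x_{12})f(x_{23},x_{34})f(x_{45},x_{51})=1\quad\text{in }\widehat\Gamma .
\end{equation}
Complex conjugation induces an automorphism of $\Gamma$ inverting all five twists. So \eqref{equ:pentagon} does not depend on the conventions for the direction of twists or the order of composition.

Second, by \cite[\S5]{Drinfeld} there is a rational associator $\varphi$, and for every $g$ in the graded group $\GRT_1(\Q)$ there is a unique $f\in\GT_1(\Q)$ with
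\begin{equation}\label{equ:torsor}
f(\varphi e^A\varphi^{-1},e^B)\,\varphi=\varphi(gAg^{-1},B)\,g .
\end{equation}

Third, motivic MZV satisfy the associator relations. So there is a graded homomorphism from the coordinate ring of $\GRT_1$ to the algebra of motivic MZV modulo $\zeta^{\mathfrak m}(2)$, which sends the coefficients $\langle g(B,A),w\rangle$ of the admissible words, up to sign, to the motivic MZV. By Brown's theorem \cite{Brown}, those of weight $n\ge3$ span a space of dimension $d_n-d_{n-2}=d_{n-3}$ in this quotient.

\begin{lem}\label{lem:GT}
If $Z_c(u)=0$ for all $c$, then $\langle f(e^{-\delta B},e^{\delta A}),u\rangle=0$ for every $f\in\GT_1(\Q)$.
\end{lem}

\begin{proof}
Let $f\in\GT_1(\Q)$ and put
\[
\sigma_0=f(x_{34},x_{45}),\qquad\sigma_1=f(x_{51},x_{45}),\qquad m=f(x_{51},x_{12})f(x_{23},x_{34}).
\]
For $\phi=f(y,z)^{-1}$ we have $\ell:=\ell(\phi)=\sigma_0^{-1}\sigma_1$. Relation \eqref{equ:pentagon} says that $\sigma_1=f(x_{12},x_{23})\sigma_0m$. Since $\sigma_0$ commutes with $x_{12}$ and $\sigma_1$ with $x_{23}$, this becomes
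\begin{equation}\label{equ:fixed}
\ell=f(x_{12},\ell x_{23}\ell^{-1})\,m .
\end{equation}
Both factors of $m$ lie in $\widehat\Pi$. By \eqref{equ:twist}, $\rho$ extends to the closed subgroup generated by $\widehat\Pi$ and $x_{51}$, with $x_{51}\mapsto1$. Hence $\rho(f(x_{51},x_{12}))=f(1,a^\delta)=1$. The same argument applies to the other factor, so $\rho(m)=1$.

Write $\xi_0=a^\delta$, $\xi_1=b^{-\delta}$ and $W=W(\phi)$. Applying $\rho$ to \eqref{equ:fixed} gives $W=f(\xi_0,W\xi_1W^{-1})$. This says that $\xi_0\mapsto\xi_0$, $\xi_1\mapsto W\xi_1W^{-1}$ is inverse to the automorphism attached to $f$. If $f^*$ denotes the inverse of $f$ in $\GT_1(\Q)$, it follows that
\[
W\in f^*(\xi_0,\xi_1)^{-1}e^{\Q B}=f^*(\xi_1,\xi_0)\,e^{\Q B}.
\]
By \eqref{equ:ends} and Lemma~\ref{lem:extend}(i) we get $\langle f^*(\xi_1,\xi_0),u\rangle=S_u(\phi)=0$. Every element of $\GT_1(\Q)$ is of the form $f^*$.
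\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:growth}]
Let $u$ be homogeneous of length $n$ with $Z_c(u)=0$, and let $g\in\GRT_1(\Q)$. For a positive integer $N$ let $f_N$ correspond to $g(NA,NB)$ under \eqref{equ:torsor}. In that equation replace $(A,B)$ by $(A/N,B/N)$ and let $N\to\infty$. Since $\varphi(A/N,B/N)\to1$, we find that $f_N(e^{A/N},e^{B/N})\to g(A,B)$ coefficientwise.

As $u$ is homogeneous, Lemma~\ref{lem:GT} gives $\langle g(-\delta B,\delta A),u\rangle=0$. So, after a change of sign depending only on each word, every linear relation in $\calA_n$ holds for the motivic MZV of weight $n$ modulo $\zeta^{\mathfrak m}(2)$. Hence $\dim\calA_n\ge d_{n-3}$.
\end{proof}

\section{Some applications}

By Theorem~\ref{thm:main}, every symmetry of the words $W_{p,q}$ yields relations among the $Z_c(\bfk)$. We use two symmetries to prove Theorem~\ref{thm:low}. Let $\Phi\mapsto\Phi^{\mathrm{rev}}$ be reversal of words in $A,B$, and let $\theta$ be reversal followed by the exchange of $A$ and $B$.

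\begin{lem}\label{lem:sym}
Let $W=W_{p,q}$ and $R=aWb^{-1}W^{-1}$. Then $\theta(W)=W$, and $R^{\mathrm{rev}}$ is conjugate to $R$ in $\langle a,b\rangle$.
\end{lem}

\begin{proof}
As $q$ is odd, $\vep_{p-j}=\vep_j$ for $0<j<p$. This is the first claim. Extend $\vep_j$ to all integers by the same formula, and let $X_j$ be $a$ for even $j$ and $b$ for odd $j$. We have $\vep_0=1$, $\vep_p=-1$ and $\vep_{2p-j}=-\vep_j$ for $0<j<p$. Therefore
\[
R=X_0^{\vep_0}X_1^{\vep_1}\cdots X_{2p-1}^{\vep_{2p-1}} .
\]
Now $\vep_j=1$ exactly when $jq$ is congruent to one of $0,\dots,p-1$ modulo $2p$. Choose $j_0$ with $j_0q\equiv p-1\pmod{2p}$. Then $j_0$ is even and $\vep_{j_0-j}=\vep_j$ for all $j$. So $R^{\mathrm{rev}}$ is a cyclic permutation of $R$.
\end{proof}

The first symmetry is duality. The second supplies the further relations in odd weight. Let $\Lie_m$ be the degree $m$ part of the free Lie algebra on $A,B$, and put
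\[
L_m=\dim\Lie_m,\qquad t_m=-\frac1m\sum_{d\mid m,\ d\text{ even}}\mu(d)2^{m/d},
\]
where $\mu$ is the M\"obius function. For $m\ge2$ put
\[
e_m=\begin{cases}(L_m+t_m)/2,&\text{if $m$ is even;}\\(2L_m-L_{m+1}+t_{m+1})/2,&\text{if $m$ is odd.}\end{cases}
\]

\begin{thm}\label{thm:explicit}
Define $v_n$ by $\sum v_nt^n=\prod_{m\ge2}(1-t^m)^{-e_m}$. Then
\[
\dim\calA_n\le v_n+v_{n-2}+v_{n-4}+\cdots .
\]
\end{thm}

\begin{proof}
Let $\lambda$ be the common coefficient of $A$ and $B$ in $W_{p,q}$, and write
\[
\Phi=e^{-\lambda A}W_{p,q}e^{-\lambda B}=\exp(f_2+f_3+\cdots),\qquad f_m\in\Lie_m .
\]
We regard the coordinates of $f_m$ as functions on $\mathcal P$ and give them weight $m$. By \eqref{equ:ends}, $S_{p,q}(\bfk)$ is a polynomial of weight $|\bfk|$ in these coordinates. By Lemma~\ref{lem:sym}, $\theta(f_m)=f_m$.

Put $X=A-B$ and
\[
\Lambda=\log(e^A\Phi e^{-B}\Phi^{-1})=X+\Lambda_2+\Lambda_3+\cdots .
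\]
Then $\Lambda_2$ is constant, and for $m\ge2$ the difference $\Lambda_{m+1}-[B,f_m]$ is a polynomial of weight at most $m$ in $f_2,\dots,f_{m-1}$.

Choose a complement $C_{m+1}$ of $[X,\Lie_m]$ in $\Lie_{m+1}$ for each $m\ge1$. Conjugating degree by degree brings $\Lambda$ to a form $X+\sum\nu_j$ with $\nu_j\in C_j$. This form is unique. Indeed, suppose $e^v$ conjugates one such form to another. After multiplying $e^v$ by an exponential of a multiple of the first form, we may assume that the linear term of $v$ lies in $\Q B$. If $v\ne0$ has lowest term $v'\in\Lie_m$, then $[X,v']\in C_{m+1}$, so $[X,v']=0$. This is impossible because the centralizer of $X$ is $\Q X$.

By construction, $\nu_{m+1}$ is the projection of $\Lambda_{m+1}$ to $C_{m+1}$ plus a polynomial in $\Lambda_2,\dots,\Lambda_m$. It is homogeneous of weight $m$ if $\Lambda_j$ is given weight $j-1$. Reversal multiplies $\Lambda_j$ by $(-1)^{j-1}$, hence $\nu_{m+1}$ by $(-1)^m$. Since $\Lambda^{\mathrm{rev}}$ is conjugate to $\Lambda$ by Lemma~\ref{lem:sym}, we get $\nu_{m+1}=0$ for odd $m$. So for odd $m$, the class of $[B,f_m]$ modulo $[X,\Lie_m]$ is a polynomial of weight at most $m$ in $f_2,\dots,f_{m-1}$.

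Let $E_m$ be the space of $f\in\Lie_m$ such that $\theta(f)=f$ and, if $m$ is odd, $[B,f]\in[X,\Lie_m]$. For each $m$ choose linear coordinates of $f_m$ which restrict to a basis of the dual of $E_m$. By induction, every coordinate of $f_m$ is a polynomial of weight at most $m$ in the chosen ones. So each $S_{p,q}(\bfk)$ with $|\bfk|=n$ is a polynomial of weight at most $n$ in them. Replacing $q$ by $-q$ changes the signs of $\vep_1,\dots,\vep_{p-1}$, so it multiplies $f_m$ by $(-1)^m$ and $S_{p,q}(\bfk)$ by $(-1)^n$. Hence only monomials whose weight has the parity of $n$ are needed. By Theorem~\ref{thm:main}, it remains to show that $\dim E_m=e_m$.

Let $\sigma$ be the automorphism exchanging $A$ and $-B$. On Lie elements $\theta=-\sigma$. By the character formula for free Lie algebras \cite{Reutenauer}, $\sigma$ has trace $-t_m$ on $\Lie_m$. This settles the case of even $m$. For odd $m$ we use the usual description of special derivations, as in \cite{AT}. Consider the surjection
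\[
\Lie_m^3/\text{diagonal}\longrightarrow\Lie_{m+1},\qquad(f',f'',f''')\longmapsto[A,f']-[B,f'']-[X,f'''] .
\]
It is equivariant if $\sigma$ acts on triples by $(f',f'',f''')\mapsto(\sigma f'',\sigma f',\sigma f''')$. The map $f''-f'$ identifies the invariants of its kernel with $E_m$. The kernel has dimension $2L_m-L_{m+1}$. The trace of $\sigma$ on the source is $0$, so its trace on the kernel is $t_{m+1}$. Thus $\dim E_m=e_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
We have
\[
\begin{array}{c|ccccccccc}
m&2&3&4&5&6&7&8&9&10\\ \hline
L_m&1&2&3&6&9&18&30&56&99\\
t_m&1&0&1&0&1&0&2&0&3\\
e_m&1&1&2&2&5&4&16&8&
\end{array}
\]
Expanding the product gives $(v_1,v_3,v_5,v_7,v_9)=(0,1,3,9,27)$. Theorem~\ref{thm:explicit} then yields the bounds $4$, $13$ and $40$.
\end{proof}

Finally we turn to fixed values of the parameter. Chapoton also asked for which $c$ the dimensions drop. We do not identify these values individually, but we can say how many there are.

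\begin{cor}
For all $c<1$ outside a countable set, evaluation at $c$ is injective on $\calA$. For such $c$ the real numbers $Z_c(\bfk)$ span an algebra graded by the weight, with dimension $\dim\calA_n$ in weight $n$. The values of $c$ at which the dimension drops in some weight form a countable dense subset of $(-\infty,1)$.
\end{cor}

\begin{proof}
The set $\calA$ is countable, and each of its nonzero elements is an analytic function with at most countably many zeros. Together with Theorem~\ref{thm:graded}, this proves everything except density. The table in the introduction and the shuffle relation $Z_c(2)^2=4Z_c(1,3)+2Z_c(2,2)$ show, by Theorem~\ref{thm:main}, that the analytic function $Z_c(2)^2/Z_c(4)$ is not constant. So it takes a rational value in every interval, and at such a point the dimension drops in weight $4$.
\end{proof}

\end{document}
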